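\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\DG}{\Delta_{G_n}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Elliptic regularity on random geometric graphs]{Lipschitz and Calder\'on--Zygmund estimates on random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove elliptic regularity estimates for the Laplacian of a random geometric graph on $n$ points in a bounded domain, up to the boundary and down to the connectivity threshold. The Lipschitz estimate for the graph Poisson equation holds as soon as the graph is connected. If the average degree is much larger than $\ln n$, a Calder\'on--Zygmund theorem holds as well: after a small displacement of the data points, the $L^p$ graph norm of the Laplacian is equivalent to a $W^{2,p}$ norm for every $1<p<\infty$. On sparse graphs the displacement cannot be omitted. As a consequence, solutions of the graph $p$-biharmonic equation have two derivatives in every $L^q$ and converge in the Lipschitz norm. We also obtain a pointwise convergence rate for Poisson learning whenever the graph is connected.
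\end{abstract}

\maketitle

\section{Introduction}
Graph-based methods process a data set $\Omega_n=\{x_i\}_{i=1}^n$, sampled from a density $\rho$ on $\Omega\subset\R^d$, by solving equations on a graph $G_n$ whose edges have length of order $\varepsilon_n$. Most of these equations are built from the graph Laplacian
\[
 \DG u(x_i)=\frac{1}{n\e_n^{d+2}}\sum_{j=1}^n\eta\Big(\frac{|x_i-x_j|}{\e_n}\Big)\big(u(x_j)-u(x_i)\big).
\]
Its continuum counterpart is $\Delta_\rho=\frac{\sigma_\eta}{2\rho}\operatorname{div}(\rho^2\nabla\,\cdot\,)$ with the Neumann boundary condition, where $\sigma_\eta=\int\eta(|h|)h_1^2\,dh$. The graph becomes connected when $n\e_n^d$ is of order $\ln n$ \cite{Pen}, and first-order energies are known to converge essentially down to this scale \cite{GTS,ST}.

Higher-order regularizers were introduced on graphs in order to obtain smoother solutions \cite{CURE,EEF}. They lead to the $p$-biharmonic equation
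\begin{equation}\label{P}
 -\DG\big(|\DG u|^{p-2}\DG u\big)+\lambda(f-u)=0\quad\text{in }\Omega_n .
\end{equation}
Shi and Burger \cite{SB} interpreted \eqref{P} as a hypergraph $p$-Laplacian equation and proved its convergence in $TL^p$ for $\e_n\gg(\ln n/n)^{1/(2d)}$. Their \textit{a priori} estimates control one derivative, in $L^{\min\{p,2\}}$, and they point out that the $W^{2,p}$ theory of the Poisson equation has no direct nonlocal analogue. The question behind the model, whether a bound on $\DG u$ makes the graph function $u$ itself smooth to second order, is thus left open.

Even Lipschitz regularity is well understood only on dense graphs. Calder, Garc\'ia Trillos and Lewicka \cite{CGL} proved it on closed manifolds for $\e_n\gg(\ln n/n)^{1/(d+4)}$. For Poisson learning \cite{CCTS}, where the source is a sum of Dirac masses, Bungert et al.\ \cite{BCMHY} obtained the $\ell^1$ rate $\e_n^{1/(d+2)}$, up to logarithms, for $\e_n\gg(\ln n/n)^{q}$ with $q\approx 1/(3d)$. They posed the treatment of smaller radii as an open problem. Near the connectivity scale, Sobolev inequalities \cite{MvG} and heat kernel bounds \cite{GTG} have recently been established. Armstrong and Venkatraman \cite{AV,AV2} developed quantitative homogenization for homogeneous Poisson clouds of any fixed supercritical intensity. Their large-scale Lipschitz estimate holds above a random scale, with constants that depend on the intensity.

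In this paper we prove uniform estimates, up to the boundary, in every dimension $d\ge2$. There are three results.

First, almost surely, for all large $n$ for which $G_n$ is connected, every $u:\Omega_n\to\R$ satisfies
\begin{equation}\label{I1}
 |u(x)-u(y)|\le C(|x-y|+\e_n)\max_{\Omega_n}|\DG u|
\end{equation}
(Theorem \ref{th:lip}). On a disconnected graph \eqref{I1} is false, so the range of $\e_n$ is exact.

Second, if $n\e_n^d\gg\ln n$, there is a map $\Psi_n:\Omega_n\to\overline\Omega$, close to the identity, such that for every $1<p<\infty$
\begin{equation}\label{I2}
 \|u\|_{p,n}+\|\DG u\|_{p,n}\asymp\inf_{U\in W_p}\Big\{\|U\|_{W^{2,p}(\Omega)}+\e_n^{-2}\|u-(S_nU)\circ\Psi_n\|_{p,n}\Big\}
\end{equation}
(Theorem \ref{th:cz}). Here $\|\cdot\|_{p,n}$ is the empirical $L^p$ norm, $W_p$ is the space of $W^{2,p}$ functions with the Neumann condition, and $S_n=\exp(\e_n^2\Delta_\rho)$ mollifies at the scale of one edge. So the regularizer in \eqref{P} controls all second derivatives at and above the scale $\e_n$. For all $p>1$ and $\lambda>0$ we deduce that the solutions of \eqref{P} are bounded in these norms and converge in the Lipschitz norm (Theorem \ref{th:bi}).

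Third, whenever $G_n$ is connected, Poisson learning converges pointwise away from the labels at the rate $\e_n\ln(1/\e_n)+1/(n\e_n^d)$ (Theorem \ref{th:pl}). This answers the question of \cite{BCMHY} for smooth densities and domains.

All three results come from one estimate for Green functions. With $k=n\e_n^d$, the sampling perturbs the Dirichlet form by a relative amount $k^{-1/2}$. By symmetry, the part of the error in the Green function that does not decay with the scale is the square of this amount. There are $O(\ln n)$ dyadic scales, so these errors have a bounded sum when $k\ge c\ln n$. The duality argument and the weighted norms are adapted from the maximum norm analysis of finite elements by Nitsche, Rannacher and Scott \cite{RS}. Measuring the consistency error in a dual norm appears in \cite{GLV}. Summation of errors over scales is the principle behind Lipschitz estimates in homogenization \cite{AL,AS}.

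The paper is arranged as follows. We end this section by explaining the map $\Psi_n$. Section 2 contains the assumptions and tools. Section 3 compares the graph and continuum Green functions. Section 4 proves \eqref{I1} and \eqref{I2}, and Section 5 applies the estimates to continuum limits.

\subsection*{Harmonic coordinates on graphs}
For smooth $U$, the leading term of $\DG U$ is $\nabla U\cdot\DG \mathrm{Id}$, a random drift of size $(n\e_n^{d+2})^{-1/2}$. On sparse graphs smooth functions therefore have large Laplacians, and functions with bounded Laplacians are rough. The map $\Psi_n$ moves each point close to the barycenter of its neighbors and so removes this drift. Such harmonic coordinates are classical in homogenization \cite{Koz}. Owhadi and Zhang \cite{OZ} observed that, under a Cordes condition, solutions of continuum equations with rough coefficients are $W^{2,p}$ in these coordinates. To use this idea on a random graph we need to control $\Psi_n$ on every edge, including those at the boundary. That control comes from the proof of \eqref{I1}.

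\section{Preliminaries}
\subsection{Settings}
We always assume the following.
\begin{enumerate}
\item[(A1)] $\Omega\subset\R^d$, $d\ge2$, is bounded, open and connected, with $C^\infty$ boundary.
\item[(A2)] The points $x_i$ are independent, with a positive density $\rho\in C^\infty(\overline\Omega)$.
\item[(A3)] $\eta:[0,\infty)\to[0,\infty)$ is nonincreasing, $\eta(1)>0$ and $\eta(2)=0$.
\item[(A4)] $\e_n\to0$ and $\liminf n\e_n^d/\ln n>0$.
\end{enumerate}
Some statements also require
\begin{enumerate}
\item[(A5)] $n\e_n^d/\ln n\to\infty$.
\end{enumerate}
We call $G_n$ \emph{connected} if its edges of length at most $\e_n$ connect $\Omega_n$. This is the usual notion when $\eta$ vanishes on $(1,\infty)$. By \cite{Pen}, almost surely connectivity forces $n\e_n^d\ge c\ln n$ for large $n$, so (A4) excludes no connected graphs. Under (A5), $G_n$ is connected for large $n$.

\emph{All statements hold almost surely, for all sufficiently large $n$ for which $G_n$ is connected.} The constants $c,C>0$ depend only on $\Omega$, $\rho$, $\eta$, the lower limit in (A4) and, where it occurs, the exponent $p$. We write
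\[
 \|u\|_{p,n}^p=\frac1n\sum_{i=1}^n|u(x_i)|^p,\qquad \Lip_n(u)=\max_{x,y\in\Omega_n}\frac{|u(x)-u(y)|}{|x-y|+\e_n}.
\]

In the proofs we put $\e=\e_n$ and $k=n\e^d$, and we dilate space by $1/\e$. Let
\[
 D=\e^{-1}\overline\Omega,\qquad \varrho(x)=\rho(\e x),\qquad \nu_0=\frac1k\sum_{i=1}^n\delta_{x_i/\e},\qquad \bar\nu=\varrho\,dx|_D .
\]
We abbreviate $v_{xy}=v(y)-v(x)$, $\eta=\eta(|x-y|)$ and $\br x=1+|x|$. The operators $\e^2\DG$ and $\e^2\Delta_\rho$ become
\[
 L_0v(x)=\int\eta\,v_{xy}\,d\nu_0(y),\qquad \bar L=\frac{\sigma_\eta}{2\varrho}\operatorname{div}(\varrho^2\nabla\,\cdot\,).
\]

\subsection{Mathematical tools}
Let $H_t=e^{t\bar L}$ and $\bar R_r=(1-r^2\bar L)^{-1}$, with the Neumann condition. On $D$ we use the norm $\|U\|_W=\sum_{j=0}^2\e^{2-j}\|\nabla^jU\|_{L^p}$. The next lemma collects classical estimates on $\Omega$, written after dilation; see \cite{EI,Lun}.

\begin{lemma}\label{le:cont}
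Let $1\le r\le1/\e$, $1\le t\le\e^{-2}$ and $1<p<\infty$.
\begin{enumerate}
\item[(i)] The kernel of $H_t$ is at most $Ct^{-d/2}e^{-c|x-y|^2/t}$. The kernel $K$ of $\bar R_r$ satisfies
\[
 r^{-1}|K|+|\nabla_xK|+|x-y||\nabla_x^2K|\le Cr^{-2}|x-y|^{1-d}e^{-c|x-y|/r}.
\]
For $r=1/\e$ the same bound holds for the kernel of $r^{-2}\bar L^{-1}$, acting on functions of mean zero.
\item[(ii)] If $U=(r^{-2}-\bar L)^{-1}F$, then $\sum_{j=0}^2r^{j-2}\|\nabla^jU\|_{L^p}\le C\|F\|_{L^p}$.
\item[(iii)] If $U\in W_p$, then $\|H_tU\|_W\le C\|U\|_W$, and $\|\nabla^jH_tU\|_{L^p}\le C_jt^{1-j/2}\|U\|_W$ for $j\ge2$.
\end{enumerate}
\end{lemma}

Let $Z=\{z\in\mathbb Z^d:\dist(z,D)\le3\sqrt d\}$. Let $\chi_z=\chi(\cdot-z)$, $z\in\mathbb Z^d$, be a smooth partition of unity with $\chi\ge0$ supported in $[-1,1]^d$. Define
\[
 \zeta^0_z=\sup_E|\nu_0(E)-\bar\nu(E)|,
\]
where $E\subset B(z,10d)$ runs over the intersections of a ball and a box with sides parallel to the axes. The kernel $\eta$ is a superposition of indicators of balls, and a smooth function is locally a superposition of indicators of orthants. Hence
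\begin{equation}\label{KH}
 \Big|\int\eta\,\phi(y)\,d(\nu_0-\bar\nu)(y)\Big|\le C\zeta^0_z\|\phi\|_{C^d(B(x,3))}\qquad\text{if }|x-z|\le\sqrt d+2.
\end{equation}
We also need the matrices
\[
 Y_z=\iint\chi_z(x)\,\eta\,(y-x)\otimes(y-x)\,d(\nu_0\otimes\nu_0-\bar\nu\otimes\bar\nu).
\]
The following lemma is the only probabilistic input to our estimates.

\begin{lemma}\label{le:prob}
We have $\max_z\zeta^0_z\le C(\ln n/k)^{1/2}$, and for every ball of radius $\ell\ge1$,
\begin{equation}\label{avg0}
 \sum_{z\in B(x,\ell)}(\zeta^0_z)^2\le C(1+\ell^d/k).
\end{equation}
If for each $n$ at most $n^3$ deterministic families of matrices $(M_z)_{z\in Z}$ are given, then all of them satisfy
\begin{equation}\label{lin}
 \Big|\sum_zM_z:Y_z\Big|\le C\Big(\sum_z|M_z|^2\Big)^{1/2}+\frac Ck\sum_z|M_z| .
\end{equation}
\end{lemma}

\begin{proof}
Replace the sample by a Poisson process with the same mean. Conditioning on the event that it has $n$ points multiplies probabilities by at most $C\sqrt n$. By the Borel--Cantelli lemma it suffices to show that each of the polynomially many inequalities fails with probability at most $n^{-10}$.

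The sets $E$ form a Vapnik--Chervonenkis class. For $N$ independent samples, the maximal deviation of the counts over such a class exceeds $t\sqrt N$ with probability at most $Ce^{-t^2}$ \cite{Tal}. We apply this given the number of points in $B(z,10d)$, and use the Poisson tail bound for that number. This gives
\[
 \mathbb P(\zeta^0_z>t)\le C\exp(-ck\min\{t,t^2\}).
\]
Since $\ln n\le Ck$, the first claim follows, and we may multiply $\zeta^0_z$ and $Y_z$ by the indicator of $\{\zeta^0_z\le C_1\}$ for a large constant $C_1$.

By \eqref{KH}, $|Y_z|\le C\zeta^0_z(1+\zeta^0_z)$. After truncation, $\sqrt k\,\zeta^0_z$ and $\sqrt k\,Y_z$ are therefore uniformly sub-Gaussian. The integrand of $Y_z$ vanishes on the diagonal, so $\mathbb EY_z=0$ before truncation and $|\mathbb EY_z|\le C/k$ after it. Split $Z$ into boundedly many classes, in each of which the balls $B(z,10d)$ are disjoint. Within a class the variables are independent. Chernoff's inequality bounds the left side of \eqref{avg0} by $C(\ell^d+\ln n)/k$, and the centered sum in \eqref{lin} by $C(\frac{\ln n}k\sum|M_z|^2)^{1/2}$.
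\end{proof}

Near the connectivity threshold some small regions contain almost no points. We now remove them from the graph. Call $z$ a \emph{defect} if $\zeta^0_z>\frac12|B(0,\frac1{10})|\min\rho$. Defects can exist only if $k\le C\ln n$.

By \eqref{avg0}, a ball of radius $k^{1/d}$ contains at most $C$ defects. Start with the balls $B(z,10d)$ around the defects and repeat two operations. If the triples of two balls meet, replace both by the sevenfold dilate of the larger one. If a ball is not centered on $\partial D$ and its triple is not contained in $D$, move its center to the nearest boundary point and multiply its radius by four. A ball formed from $j$ defects has radius at most $C_j$. As $k\to\infty$, the number $j$ stays bounded. We end with balls of bounded radii, called \emph{holes}. Their triples are disjoint, and each triple is contained in $D$ or centered on $\partial D$.

Let $X$ be the set of vertices outside the holes, and let $\nu=\nu_0|_X$. For $v:X\to\R$, let $\hat v$ be the extension with $L_0\hat v=0$ in the holes. It is unique because $G_n$ is connected. Put $Lv=(L_0\hat v)|_X$. Under (A5) there are no holes, and $L=L_0$.

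\begin{lemma}\label{le:geo}
\begin{enumerate}
\item[(i)] Any $x,y\in X$ are joined in $X$ by at most $C\br{x-y}$ edges. For $\ell\ge1$ and $1\le p<\infty$,
\[
 \iint_{|x-y|\le\ell}|v_{xy}|^p\,d\nu\,d\nu\le C\ell^{C}\iint\eta\,|v_{xy}|^p\,d\nu\,d\nu .
\]
\item[(ii)] There is a map $T:D\to X$ with $|Tx-x|\le C$ such that $m=T_\sharp\bar\nu$ satisfies $c\le dm/d\nu\le C$. Under {\rm(A5)}, $dm/d\nu\to1$ uniformly.
\item[(iii)] $Lv(x)=\int J(x,y)v_{xy}\,d\nu(y)$, where $J\ge\eta$ is symmetric, $\int J(x,y)\,d\nu(y)\le C$, and $J=\eta$ unless $x$ and $y$ are within distance $2$ of the same hole.
\item[(iv)] For $x\in X$ there are functions $\varphi_x,h_x$ supported in $B(x,C)$, with $0\le\varphi_x\le C$, $\int\varphi_x\,d\nu=1$ and $\int|h_x|\,d\nu\le C$, such that for all $v$
\[
 v(x)=\int\varphi_xv\,d\nu-\int h_xLv\,d\nu .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call a ball of radius $\frac1{10}$ good if it lies in $D$ and meets no hole. A good ball has $\nu$-mass at least $c$, and every unit ball has $\nu_0$-mass at most $C$. On bounded scales $\partial D$ is almost flat, and each hole is surrounded by an annulus or half-annulus free of other holes. Therefore every $x\in X$ is within distance $\frac12$ of the center of a good ball. Moreover, two such centers $x,y$ are joined by a chain of at most $C\br{x-y}$ centers with steps at most $\frac12$. All pairs of vertices in consecutive balls have $\eta\ge\eta(1)$. Averaging along chains gives (i).

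For (ii), take the Voronoi partition of $D$ generated by a maximal $1$-separated set of centers of good balls. Let $T$ distribute the $\bar\nu$-mass of each cell equally among the points of $X$ in that cell. Under (A5), approximation by small boxes shows that the ratio of the two masses of a cell tends to one uniformly.

In a hole, $\hat v$ is a convex combination of the values of $v$ at adjacent vertices of $X$. This gives the form of $J$ and the bound on its integral. Symmetry follows from $\int v'Lv\,d\nu=\int\hat v'L_0\hat v\,d\nu_0$.

For (iv), put $J_x=\int J(x,y)\,d\nu(y)$. Let $K_1$ and $K_2$ be the operators with kernels $\eta/J_x$ and $(J-\eta)/J_x$. Then $v=K_1v+K_2v-Lv/J_x$ and $K_21\le1-c$. Hence $v=\sum_{j\ge0}K_2^j(K_1v-Lv/J_x)$. All powers of $K_2$ link only vertices adjacent to the same hole.
\end{proof}

Fix a constant $R$ much larger than $10d$ and all the bounded lengths above, and let $B_z=B(z,R)\cap D$. Call $z\in Z$ \emph{irregular} if it is within distance $10d$ of $\partial D$ or of a hole. Put $\zeta_z=1$ for irregular $z$ and $\zeta_z=\zeta^0_z$ otherwise. From \eqref{avg0} we obtain, for all $x,y$ and $\ell\ge1$,
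\begin{equation}\label{avg}
 \sum_{z\in B(x,\ell)}\big(\zeta_z^2+\br{z-y}^{-1}\big)\le C\ell^d\Big(\frac1k+\frac1\ell\Big).
\end{equation}

\section{Consistency for the graph Laplacian and its Green function}
Let $\cS=\{2^{-j}/\e:j\ge0\}\cap[r_0,\infty)$, where $r_0\ge3$ is a large constant. Throughout this section $r\in\cS$. We introduce the forms
\begin{align*}
 \cE(v,v')&=\frac12\iint J\,v_{xy}v'_{xy}\,d\nu\,d\nu,& a(v,v')&=\cE(v,v')+r^{-2}\int vv'\,dm,\\
 \bar\cE(U,V)&=\frac{\sigma_\eta}2\int_D\varrho^2\nabla U\cdot\nabla V\,dx,& \bar a(U,V)&=\bar\cE(U,V)+r^{-2}\int UV\,d\bar\nu .
\end{align*}
For $v:X\to\R$ let $\tilde v=v\circ T$ and
\[
 |v|_z=\|v\|_{L^2(B_z,\nu)},\qquad |\nabla v|_z=\min_{b\in\R}|v-b|_z,\qquad |Dv|_z=|\nabla v|_z+r^{-1}|v|_z .
\]
By Lemma \ref{le:geo}, $a(v,v)\asymp\sum_z|Dv|_z^2$. Let $Iv=\sum_{z\in Z}(v)_z\chi_z$, where $(v)_z$ is the $\nu$-mean of $v$ on $B(z,R/4)$. At points of $B(z,R/2)$ within distance $2$ of $D$ we have $|\nabla^jIv|\le C_j|\nabla v|_z$ for $j\ge1$. The $L^2(\nu)$ norm of $v-Iv$ on $B(z,R/2)$ is at most $C|\nabla v|_z$.

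\begin{lemma}\label{le:cons}
For $U\in C^2(D)$ and $v:X\to\R$,
\begin{gather}
 |\cE(U,v)-\bar\cE(U,Iv)|\le C\sum_z\sup_{B_z}\big((\zeta_z+\e)|\nabla U|+|\nabla^2U|\big)\,|\nabla v|_z,\label{cons}\\
 r^{-2}\Big|\int Uv\,dm-\int U\,Iv\,d\bar\nu\Big|\le\frac Cr\sum_z\sup_{B_z}\big(|\nabla U|+r^{-1}|U|\big)\,|Dv|_z .\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
We make three replacements, each with an error bounded by the right side of \eqref{cons}. Near an irregular $z$ all terms are at most $C\sup_{B_z}|\nabla U||\nabla v|_z$, so only regular $z$ need attention.

1. We have $\cE(U,v-Iv)=-\int(v-Iv)LU\,d\nu$. Near a regular $z$, $\int\eta\,(y-x)\,d\bar\nu(y)=O(\e)$. By \eqref{KH} and Taylor's formula, $|LU|$ is bounded there by a constant times the supremum in \eqref{cons}. So $v$ may be replaced by $Iv$.

2. In $\iint\chi_z(x)\,\eta\,U_{xy}(Iv)_{xy}\,d\nu\,d\nu$ we replace $U$ by its affine Taylor polynomial at $z$. We then apply \eqref{KH} in each variable in turn, and restore $U$. So $\nu$ may be replaced by $\bar\nu$.

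3. Extend $\varrho$ by zero and write $(Iv)_{xy}$ as an integral along the segment from $x$ to $y$. Then $\frac12\iint\eta\,U_{xy}(Iv)_{xy}\,d\bar\nu\,d\bar\nu=\int\nabla Iv\cdot j\,dx$, where
\[
 j(x)=\frac12\int_0^1\!\!\int\eta(|h|)\,h\,\big(U(x^+)-U(x^-)\big)\varrho(x^+)\varrho(x^-)\,dh\,dt,
\]
with $x^-=x-th$ and $x^+=x^-+h$. Near a regular $z$ we have $j=\frac{\sigma_\eta}2\varrho^2\nabla U+O(\sup_{B_z}(\e|\nabla U|+|\nabla^2U|))$. This proves \eqref{cons}.

Estimate \eqref{mass} follows from $\int Uv\,dm=\int(U\circ T)\,\tilde v\,d\bar\nu$ and $|Tx-x|\le C$.
\end{proof}

We use the notation
\[
 g(z)=\br z^{1-d}e^{-c|z|/r},\qquad \Lambda_r=\frac rk+\ln r,
\]
where the constant $c$ in $g$ may decrease from line to line. Summing \eqref{avg} over dyadic radii gives
\begin{equation}\label{star}
 \sum_z\big(\zeta_z^2+\br{z-y}^{-1}\big)\,g(z-x)\le C\Lambda_r\qquad\text{for all }x,y.
\end{equation}

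For $x\in Z$ choose a deterministic function $\phi_x\ge0$, supported in $B(x,4\sqrt d)$, with $\int\phi_x\,d\bar\nu=1$ and $\|\phi_x\|_{C^1}\le C$. Let $V_x=r^2\bar R_r\phi_x$. Then $\bar a(V_x,U)=\int\phi_xU\,d\bar\nu$. Lemma \ref{le:cont} and the Schauder estimate near $x$ give
\begin{equation}\label{V}
 r^{-1}|V_x|+|\nabla V_x|+\br{\cdot-x}|\nabla^2V_x|\le Cg(\cdot-x).
\end{equation}
A \emph{source at $x$} is a function $\varphi$ on $X$, supported in $B_x$, with $\int\varphi\,d\nu=1$ and $|\varphi|_x\le C$. Its Green function $G_\varphi$ is defined by $a(G_\varphi,v)=\int\varphi v\,d\nu$ for all $v$. We have $|\int\varphi v\,d\nu-\int\phi_xIv\,d\bar\nu|\le C|\nabla v|_x$ and $\e\le r^{-1}\le C\br z^{-1}e^{c|z|/r}$. Hence Lemma \ref{le:cons} yields
\begin{equation}\label{res}
 |a(G_\varphi-V_x,v)|\le C\sum_z\xi^x_z\,g(z-x)|Dv|_z,\qquad \xi^x_z=\zeta_z+\br{z-x}^{-1}.
\end{equation}

The next lemma turns this bound on the residual into a bound on the error. Norms without a subscript are taken in $\ell^2(Z)$.

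\begin{lemma}\label{le:weight}
Let $y\in Z$ and $w_y(z)=\br{z-y}^{(d-1)/2}e^{\tau|z-y|/r}$, where $\tau>0$ is a sufficiently small constant. If $|a(v,v')|\le\sum_zF_z|Dv'|_z$ for all $v'$, then
\[
 \big\|w_y|Dv|\big\|+\big\|w_y\br{\cdot-y}^{-1}|v|\big\|\le C\|w_yF\| .
\]
\end{lemma}

\begin{proof}
Let $\varpi(z)=\ell^2+|z-y|$ and $w=\varpi^{(d-1)/2}e^{\tau|\cdot-y|/r}$. The number $\ell\ge1$ is chosen at the end. Until then the constants do not depend on it.

1. We have the identity
\[
 a(wv,wv)=a(v,w^2v)+\frac12\iint J(x,x')\,v(x)v(x')\,w_{xx'}^2\,d\nu\,d\nu .
\]
Since $|\nabla\ln w|\le C/\varpi+\tau/r$, coercivity and Young's inequality give
\[
 \big\|w|Dv|\big\|\le C\|wF\|+C\big\|w\varpi^{-1}|v|\big\|+C\tau r^{-1}\big\|w|v|\big\| .
\]
For small $\tau$ the last term is absorbed on the left.

2. Apply \eqref{res} to the source at $x$ that is constant on $B_x$, and bound $a(V_x,v)$ by the hypothesis and \eqref{V}. We obtain
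\begin{equation}\label{rep}
 |v|_x\le C\sum_zg(x-z)\big(F_z+\xi^x_z|Dv|_z\big).
\end{equation}

3. Put $K_{xz}=\br{x-z}^{1-d}$. For $1<\gamma<d$ one has
\begin{equation}\label{conv}
 \sum_zK_{xz}\varpi(z)^{-\gamma}\le C\varpi(x)^{1-\gamma}.
\end{equation}
If the factor $(\xi^x_z)^2$ is inserted on the left, the right side gains the factor $\frac1k+\frac1\ell$. To see this, cover $Z$ by cubes of side $\ell$. The cubes within distance $\ell$ of $x$ contribute at most $C\ell\varpi(x)^{-\gamma}\le C\ell^{-1}\varpi(x)^{1-\gamma}$. On every other cube, $K_{xz}\varpi(z)^{-\gamma}$ is constant up to a bounded factor, and \eqref{avg} applies.

Now use the Cauchy--Schwarz inequality and this improved bound with $\gamma=d-\frac12$, and then \eqref{conv} with $\gamma=\frac32$. For every $h\ge0$,
\begin{align*}
 \sum_x\varpi(x)^{d-3}\Big(\sum_zK_{xz}\xi^x_zh_z\Big)^2
 &\le C\Big(\frac1k+\frac1\ell\Big)\sum_{x,z}\varpi(x)^{-3/2}K_{xz}\varpi(z)^{d-1/2}h_z^2\\
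 &\le C\Big(\frac1k+\frac1\ell\Big)\sum_z\varpi(z)^{d-1}h_z^2 .
\end{align*}
Without $\xi$, the same inequality holds without the small factor. For $\tau\le c$ the exponential in $w$ is absorbed by the one in $g$. Thus \eqref{rep} implies
\[
 \big\|w\varpi^{-1}|v|\big\|\le C\|wF\|+C\Big(\frac1k+\frac1\ell\Big)^{1/2}\big\|w|Dv|\big\| .
\]
We fix $\ell$ large and combine this with step 1.
\end{proof}

\begin{theorem}\label{th:green}
If $\varphi$ is a source at $x$, then $|G_\varphi-V_x|_y\le C\Lambda_r\,g(x-y)$ for every $y\in Z$.
\end{theorem}

\begin{proof}
Let $\varphi'$ be a source at $y$, and put $E=G_\varphi-V_x$ and $E'=G_{\varphi'}-V_y$. Every function in the unit ball of $L^2(B_y,\nu)$ is a bounded linear combination of two sources. It therefore suffices to estimate
\begin{equation}\label{dual}
 \int\varphi'E\,d\nu=\Big(\int\varphi V_y\,d\nu-\int\phi_xV_y\,d\bar\nu\Big)+(\bar a-a)(V_x,V_y)+a(E,E').
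\end{equation}
The first term is at most $Cg(x-y)$ by \eqref{V}.

1. For the second term, localize with $\chi_z$ and replace $V_x$ and $V_y$ by their affine Taylor polynomials at each regular $z$. Let $M_z=\frac12\nabla V_x(z)\otimes\nabla V_y(z)$ if $\dist(z,\partial D)>10d$, and $M_z=0$ otherwise. These matrices are deterministic. The zeroth-order terms are treated as in \eqref{mass}. We find that $|(\bar a-a)(V_x,V_y)|$ is at most
\[
 \Big|\sum_zM_z:Y_z\Big|+C\sum_z\big(\zeta_z^2+\br{z-x}^{-1}+\br{z-y}^{-1}\big)g(z-x)g(z-y).
\]
Here the term $\zeta_z^2$ accounts for the irregular $z$. We have
\[
 g(z-x)g(z-y)\le Cg(x-y)\big(g(z-x)+g(z-y)\big),
\]
as well as $\sum g\le Cr$ and $\sum g^2\le C\ln r$. So \eqref{lin} and \eqref{star} bound both sums by $C\Lambda_rg(x-y)$.

2. By \eqref{res}, Lemma \ref{le:weight} and \eqref{star},
\begin{equation}\label{E}
 \big\|w_x|DE|\big\|+\big\|w_x\br{\cdot-x}^{-1}|E|\big\|\le C\Lambda_r^{1/2},
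\end{equation}
and the same holds for $E'$ with $w_y$. If $s=|x-y|\le20R$, this already bounds $a(E,E')$.

Otherwise let $\psi$ be a cutoff with $\psi=1$ on $B(x,s/3)$, $\psi=0$ outside $B(x,2s/3)$ and $|\nabla\psi|\le C/s$. Then
\begin{align*}
 a(E,E')={}&a(\psi E,E')+a(E,(1-\psi)E')\\
 &+\frac12\iint J(z,z')\,\psi_{zz'}\big(E'(z)E_{zz'}-E(z)E'_{zz'}\big)\,d\nu\,d\nu .
\end{align*}
Wherever $|D(\psi E)|_z\ne0$, we have $g(z-y)\le Cg(x-y)$. By \eqref{res} for $E'$, followed by \eqref{star} and \eqref{E},
\[
 |a(\psi E,E')|\le Cg(x-y)\,\|\xi^y/w_x\|\,\big\|w_x|D(\psi E)|\big\|\le C\Lambda_rg(x-y).
\]
The second term is treated in the same way, with $x$ and $y$ exchanged. In the third, the distances from $z$ to $x$ and to $y$ are comparable to $s$, and $w_xw_y\ge c/g(x-y)$. So \eqref{E} and the Cauchy--Schwarz inequality give the same bound.
\end{proof}

Define the graph resolvent by $a(R_rf,v)=r^{-2}\int fv\,dm$. It preserves positivity and constants, and it is a contraction on every $L^p(m)$. Moreover,
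\begin{equation}\label{resid}
 f-R_rf=-r^2\frac{d\nu}{dm}LR_rf=-r^2R_r\Big(\frac{d\nu}{dm}Lf\Big).
\end{equation}
We write $[f]_r=\max_{x,y}|f_{xy}|/(r+|x-y|)$.

\begin{corollary}\label{co:res}
For $f:X\to\R$, the function $e=(R_rf)\circ T-\bar R_r\tilde f$ satisfies
\begin{gather}
 \|e\|_{L^2(B(z,R/2)\cap D)}\le C\Lambda_rr^{-2}\sum_yg(z-y)|f|_y,\label{res2}\\
 \|e\|_\infty\le C\Lambda_r[f]_r .\label{resinf}
\end{gather}
\end{corollary}

\begin{proof}
For a source $\varphi$ at $z$ we have $\int\varphi R_rf\,d\nu=r^{-2}\int G_\varphi f\,dm$. Let
\[
 c_z=r^{-2}\int V_z\tilde f\,d\bar\nu=\int\phi_z\bar R_r\tilde f\,d\bar\nu .
\]
By Theorem \ref{th:green} and \eqref{V}, $|R_rf-c_z|_z$ is bounded by the right side of \eqref{res2}. So is the local $L^2$ norm of $\bar R_r\tilde f-c_z$, by Poincar\'e's inequality and Lemma \ref{le:cont}(i). This proves \eqref{res2}.

For \eqref{resinf}, fix $x\in D$ and a nearest $z\in Z$. After subtracting a constant we may assume $f(Tx)=0$. The right side of \eqref{res2} is then at most $C\Lambda_r[f]_r$, and $|\bar R_r\tilde f(x)-c_z|\le C[f]_r$. Lemma \ref{le:geo}(iv) gives $|e(x)|\le C\Lambda_r[f]_r+C\|LR_rf\|_\infty$. By \eqref{resid},
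\[
 \|LR_rf\|_\infty\le Cr^{-2}\|R_rf-f\|_\infty\le Cr^{-2}\big(\|e\|_\infty+r[f]_r\big).
\]
The term with $\|e\|_\infty$ is absorbed if $r_0$ is large.
\end{proof}

\section{\textit{A priori} estimates for graph Poisson equations}
A function with small graph Laplacian is close to its graph resolvents. By Corollary \ref{co:res} it is then close to its continuum resolvents at every scale, which forces it to be Lipschitz.

\begin{lemma}\label{le:besov}
Every $v:X\to\R$ satisfies $[v]_1\le C\sum_{r\in\cS}r^{-1}\|v-R_rv\|_\infty$.
\end{lemma}

\begin{proof}
Denote the sum by $K$, and let $e_r=r^{-1}\|\tilde v-\bar R_r\tilde v\|_\infty$. We have the identities
\[
 \bar R_{r/2}-\bar R_r=\tfrac34\bar R_{r/2}(1-\bar R_r),\qquad -r^2\bar L\bar R_r=1-\bar R_r .
\]
Use the first at every scale, and the second at $r=1/\e$. Lemma \ref{le:cont}(i) gives $\|\nabla\bar R_r\tilde v\|_\infty\le C\sum_{s\ge r}e_s$, where $s$ runs over $\cS$. By \eqref{resinf},
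\[
 [v]_r\le C\sum_{s\ge r}e_s\le CK+C\sum_{s\ge r}\frac{\Lambda_s}s[v]_s .
\]
For large $r_0$ and $n$ the term $s=r$ is absorbed. Assumption (A4) gives
\begin{equation}\label{dini}
 \sum_{s\in\cS}\frac{\Lambda_s}s\le C+\frac{C\ln n}k\le C .
\end{equation}
The discrete Gronwall inequality yields $[v]_r\le CK$ for all $r\in\cS$. For the smallest such $r$ we have $[v]_1\le2r_0[v]_r$.
\end{proof}

\begin{theorem}\label{th:lip}
Assume {\rm(A1)--(A4)}. Almost surely, for all large $n$ for which $G_n$ is connected, every $u:\Omega_n\to\R$ satisfies
\[
 \Lip_n(u)\le C\max_{\Omega_n}|\DG u| .
\]
\end{theorem}

\begin{proof}
After dilation we must show that $[u]_1\le C/\e$ if $f=L_0u$ satisfies $|f|\le1$. If there are no holes, \eqref{resid} gives $\|u-R_ru\|_\infty\le Cr^2$, and Lemma \ref{le:besov} finishes the proof.

If there are holes, then $k\le C\ln n$, and so $k^3\le1/\e$. Let $v=u|_X$ and $u_0=u-\hat v$. A hole contains at most $Ck$ vertices. Each of them is joined to $X$ by a path of at most $Ck$ edges with $\eta\ge\eta(1)$. Let $M$ be the maximum of $|u_0|$ in one hole. Testing $L_0u_0=f$ with $u_0$ in that hole gives $k^{-2}\sum\eta\,|(u_0)_{xy}|^2\le CM$, where the sum is over the edges with an endpoint in the hole. Hence $M^2\le Ck^3M$, and $M\le C/\e$. Since $[\hat v]_1\le C[v]_1$, it remains to estimate $[v]_1$.

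For all $v'$ we have $\int v'Lv\,d\nu=\int\hat v'f\,d\nu_0$. Thus $h=\frac{d\nu}{dm}Lv$ satisfies $\int_{B_z}|h|\,dm\le C$, and in particular $|h|\le Ck$. Lemma \ref{le:cont}(i) gives $\|\bar R_r\tilde h\|_\infty\le C+Ck/r$. By \eqref{resid} and \eqref{resinf},
\[
 r^{-1}\|v-R_rv\|_\infty=r\|R_rh\|_\infty\le C(r+k\Lambda_r)\le C(r+k\ln r).
\]
The sum over $r\in\cS$ is at most $C/\e$.
\end{proof}

For the rest of this section we assume (A5). We first lift smooth functions to the graph.

\begin{lemma}\label{le:lift}
Let $r_n\to\infty$, and let $r\in\cS$ with $r\ge r_n$. Let $U$ satisfy the Neumann condition and $|\nabla^jU|\le Cr^{1-j}$ for $j=1,2,3$. Then there is $u:X\to\R$ with
\[
 r^{-1}\|u-U\|_\infty+[u-U]_1+r\|Lu-\bar LU\|_\infty=o(1),
\]
uniformly in $r$ and $U$.
\end{lemma}

\begin{proof}
Let $F=U-r^2\bar LU$ and $u=R_rF$. Since $|\nabla F|\le C$ and $\bar R_rF=U$, \eqref{resinf} gives $\|u-U\|_\infty\le C\Lambda_r=o(r)$. The claim for $Lu=\frac{dm}{d\nu}r^{-2}(u-F)$ follows.

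Put $e=u-U$. By \eqref{KH}, the vector $\int\eta\,(y-x)\,d\nu(y)$ is $o(1)$ if $\dist(x,\partial D)\ge2$. Otherwise it is normal to the boundary up to $o(1)$. Together with the Neumann condition this gives $LU=o(1)$, and hence $Le=o(1)$. For $s\in\cS$ we therefore have
\[
 s^{-1}\|e-R_se\|_\infty\le C\min\Big\{s\,o(1),\ \frac{\Lambda_s}s+\frac sr,\ \frac{\Lambda_r}s\Big\}.
\]
For the middle bound we applied \eqref{resid} to $u$, applied \eqref{resinf} to $U$, and used $\|U-\bar R_sU\|_\infty\le Cs^2/r$.

In Lemma \ref{le:besov} we use the three bounds for $s\le M$, for $M<s<r/M$, and for $s\ge r/M$, respectively. Since $\ln n/k\to0$, we get $[e]_1\le CM^{-1}\ln M+o(1)$. Now let $M\to\infty$.
\end{proof}

Let $\delta$ be a smooth function with $\delta\le1/\e$ and $|\nabla^j\delta|\le C_j\e^{j-1}$. We require it to equal the signed distance to $\partial D$, positive inside, in a collar of width $3t_0/\e$, and to be at least $3t_0/\e$ in the rest of $D$. Here $t_0>0$ is small and fixed.

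\begin{lemma}\label{le:psi}
There is a map $\Psi:X\to D$ such that, uniformly on $X$,
\begin{gather}
 [\Psi-\mathrm{Id}]_1+\e|\Psi-\mathrm{Id}|=o(1),\qquad \delta\circ\Psi=(1+o(1))\delta,\label{psi1}\\
 L\Psi=\beta\,(\nabla\delta)\circ\Psi+O(\e),\qquad |\beta|\le C1_{\{\delta\le2\}}+\frac{o(1)}{1+\delta}.\label{psi2}
\end{gather}
Moreover, $c\le\nu\{x:|\Psi(x)-y|\le1\}\le C$ for every $y\in D$.
\end{lemma}

\begin{proof}
1. The function $\delta$ violates the Neumann condition, so we lift it one scale at a time. Choose $r_n\in\cS$ with $r_n\to\infty$ and $r_n\max\zeta^0_z\to0$. A dyadic partition of unity gives
\[
 t=r_n\omega_*(t/r_n)+\sum_{r\in\cS,\ r\ge r_n}r\,\omega(t/r),\qquad 0\le t\le1/\e,
\]
with $\omega\in C_c^\infty(\frac12,2)$ and a smooth $\omega_*$ supported in $[0,1]$. Let $\vartheta$ be smooth and nondecreasing, constant near $0$ and near $\infty$, and equal to the identity on $[\frac14,4]$. Let $u_r$ be the lift of $U_r=r\vartheta(\delta/r)$ given by Lemma \ref{le:lift}, and put
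\[
 \delta_n=r_n\omega_*(\delta/r_n)+\sum_{r\ge r_n}r\,\omega(u_r/r).
\]
The term with index $r$ vanishes unless $r/3\le\delta\le3r$, and $\omega(U_r/r)=\omega(\delta/r)$. Hence $\delta_n=(1+o(1))\delta$ and $[\delta_n-\delta]_1=o(1)$. By Taylor's formula, Lemma \ref{le:lift} and \eqref{KH},
\begin{align*}
 L\big(r\omega(u_r/r)\big)&=\omega'(u_r/r)Lu_r+\frac{\omega''(u_r/r)}{2r}\int\eta\,|(u_r)_{xy}|^2d\nu(y)+O(r^{-2})\\
 &=\bar L\big(r\omega(\delta/r)\big)+o(1/r).
\end{align*}
On $\{\delta\ge2\}$, the operator $L-\bar L$ applied to the first term of $\delta_n$ gives $O(\max\zeta^0_z+\e+r_n^{-2})$. It gives zero where $\delta\ge2r_n$. Since $\bar L\delta=O(\e)$, we conclude that
\[
 |L\delta_n|\le C\e+C1_{\{\delta\le2\}}+o(1)/(1+\delta).
\]

2. Let $0\le\psi\le1$ be smooth, with $\psi=1$ on $(-\infty,t_0]$ and $\psi=0$ on $[2t_0,\infty)$. Define
\[
 P(x)=x-\psi(2\e\delta(x))\,\delta(x)\nabla\delta(x),\qquad \Theta(y,t)=y+\psi(\e t)\,(t-\delta(y))\nabla\delta(y).
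\]
Then $\Theta(P(x),\delta(x))=x$. Near the boundary $P$ is the nearest point projection, so its components satisfy the Neumann condition. Let $P_n$ be their lift with $r=1/\e$, and put $\Psi=\Theta(P_n,\delta_n)$.

We have $|\nabla^j\Theta|\le C\e^{j-1}$. Where $\delta_n\le t_0/\e$, we also have $\delta\circ\Psi=\delta_n$ and $\partial_t\Theta=(\nabla\delta)\circ\Psi$. This gives \eqref{psi1} and $\Psi(X)\subset D$. Taylor's formula gives
\[
 L\Psi=\nabla_y\Theta\,LP_n+\partial_t\Theta\,L\delta_n+O(\e).
\]
As $LP_n=O(\e)$, \eqref{psi2} follows.

3. Suppose that $y\in D$ and $|y-\Psi(x)|\le2$. By \eqref{psi1}, the point $x+y-\Psi(x)$ is within $o(1)$ of $D$. It is therefore within $o(1)$ of a vertex $x'$, and $\Psi(x')=y+o(1)$. Since $D$ is connected, it follows that $\dist(y,\Psi(X))=o(1)$ for all $y\in D$. The set in the last claim thus lies between $X\cap B(x',\frac12)$ and $B(x',2)$ for some vertex $x'$.
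\end{proof}

We can now prove the second-order estimate. Recall that $S_n=\exp(\e_n^2\Delta_\rho)$ and $W_p=\{U\in W^{2,p}(\Omega):\partial U/\partial\vec n=0\}$.

\begin{theorem}\label{th:cz}
Assume {\rm(A1)--(A5)}. Almost surely there are maps $\Psi_n:\Omega_n\to\overline\Omega$ with
\[
 \max_{\Omega_n}|\Psi_n-\mathrm{Id}|+\Lip_n(\Psi_n-\mathrm{Id})\to0
\]
and the following property. For every $1<p<\infty$, all large $n$ and all $u:\Omega_n\to\R$, the two sides of \eqref{I2} are comparable, with constants independent of $n$ and $u$.
\end{theorem}

\begin{proof}
We take for $\Psi_n$ the map of Lemma \ref{le:psi} and work in $D$.

1. Let $U\in W_p$, let $t\ge1$ be fixed, and put $\Phi=H_tU$. We claim that
\begin{equation}\label{taylor}
 \|L(\Phi\circ\Psi)-(\bar L\Phi)\circ\Psi\|_{L^p(\nu)}\le C\e\|\nabla\Phi\|_{L^p}+\big(Ct^{-1/(2p)}+o(1)\big)\|U\|_W,
\end{equation}
with $C$ independent of $t$. Let $M_j(y)$ be the supremum of $|\nabla^j\Phi|$ on $D\cap B(y,10\sqrt t)$. The Sobolev inequality on these balls and Lemma \ref{le:cont}(iii) give
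\begin{equation}\label{M}
\begin{gathered}
 \e^2\|M_0\|_{L^p}+\|M_2\|_{L^p}+\sqrt t\,\|M_3\|_{L^p}\le C\|U\|_W,\\
 \|M_1\|_{L^p}\le C\|\nabla\Phi\|_{L^p}+C\sqrt t\,\|U\|_W .
\end{gathered}
\end{equation}
By the last claim of Lemma \ref{le:psi}, every function $\phi$ on $D$ satisfies
\[
 \|\phi\circ\Psi\|_{L^p(\nu)}\le C\Big\|\sup_{B(\cdot,1)}|\phi|\Big\|_{L^p}.
\]

Where $\delta>2$, \eqref{psi1} and \eqref{KH} show that $\int\eta\,\Psi_{xy}\otimes\Psi_{xy}\,d\nu(y)$ equals $\sigma_\eta\varrho(\Psi(x))$ times the identity, up to $o(1)$. By Taylor's formula and \eqref{psi2}, the function on the left of \eqref{taylor} is bounded there by
\[
 \Big(C\e|\nabla\Phi|+o(1)\frac{|\nabla\delta\cdot\nabla\Phi|}{1+\delta}+o(1)|\nabla^2\Phi|+C\sup_{B(\cdot,4)}|\nabla^3\Phi|\Big)\circ\Psi .
\]
The function $\nabla\delta\cdot\nabla\Phi$ vanishes on $\partial D$. Hardy's inequality therefore gives $\|\nabla\delta\cdot\nabla\Phi/\delta\|_{L^p}\le C\|U\|_W$. The oscillation of $\nabla\delta\cdot\nabla\Phi$ on a unit ball is at most $C(M_2+\e M_1)$. So \eqref{M} bounds the contribution of $\{\delta>2\}$.

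Where $\delta\le2$, the Neumann condition and \eqref{psi2} give the bound $C\sup_{B(\Psi(x),4)}(\e|\nabla\Phi|+|\nabla^2\Phi|)$. The second derivatives here are dominated by $M_2$ along a whole normal segment of length $\sqrt t$. They contribute at most $Ct^{-1/(2p)}\|M_2\|_{L^p}$. This proves \eqref{taylor}.

Take $t=1$ in \eqref{taylor} and \eqref{M}. Since $L$ is bounded on $L^p(\nu)$, we obtain
\[
 \e^2\|u\|_{L^p(\nu)}+\|Lu\|_{L^p(\nu)}\le C\|U\|_W+C\|u-(H_1U)\circ\Psi\|_{L^p(\nu)} .
\]
After scaling back, this is one of the two inequalities in \eqref{I2}.

2. For the other one we construct an approximate inverse of $A=K^2\e^2-L$. Let $K,t\ge2$ and $r\in\cS$ be large but bounded independently of $n$. Given $f:X\to\R$, put $f_1=R_rf$. Consider the linear map $f\mapsto(f_1)_{xy}$ from $L^q(\nu)$ to $L^q(\eta\,\nu\otimes\nu)$. Its norm is at most $C/r$ for $q=2$, by the energy estimate, and at most $C$ for $q=1$ and $q=\infty$. By interpolation, its norm for $q=p$ is at most $Cr^{-\theta}$ for some $\theta>0$.

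Let $F(y)$ be the $\nu$-mean of $f_1$ over $\{x:|\Psi(x)-y|\le1\}$. Then $\|F\|_{L^p}\le C\|f\|_{L^p(\nu)}$. Jensen's inequality, the Gaussian bound and Lemma \ref{le:geo}(i) give
\begin{align*}
 \|(H_tF)\circ\Psi-f_1\|_{L^p(\nu)}^p&\le C\iint e^{-c|x-y|^2/t}|(f_1)_{xy}|^p\,d\nu\,d\nu\\
 &\le C_t^p\,r^{-p\theta}\|f\|_{L^p(\nu)}^p .
\end{align*}
Let $U=(K^2\e^2-\bar L)^{-1}F$ and $\Phi=H_tU$. By Lemma \ref{le:cont}(ii),
\[
 \|U\|_W+K\e\|\nabla\Phi\|_{L^p}\le C\|f\|_{L^p(\nu)} .
\]
By \eqref{resid},
\begin{align*}
 A(\Phi\circ\Psi+r^2f_1)-f={}&\big((\bar L\Phi)\circ\Psi-L(\Phi\circ\Psi)\big)+\big((H_tF)\circ\Psi-f_1\big)\\
 &+\Big(\frac{dm}{d\nu}-1\Big)(f-f_1)+K^2\e^2r^2f_1 .
\end{align*}
The norm of the right side is at most
\[
 \big(CK^{-1}+Ct^{-1/(2p)}+C_tr^{-\theta}+o(1)\big)\|f\|_{L^p(\nu)} .
\]
We choose $K$, then $t$, then $r$, and finally $n$, so that this is at most $\frac12\|f\|_{L^p(\nu)}$.

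3. Start with $f=Au$ and apply step 2 repeatedly to the remainders. The resulting series converge geometrically. Since $H_t=H_1H_{t-1}$ and $A$ is injective, we obtain $u=(H_1U')\circ\Psi+w$ with $U'\in W_p$ and
\[
 \|U'\|_W+\|w\|_{L^p(\nu)}\le C\|Au\|_{L^p(\nu)} .
\]
Scaling back completes the proof.
\end{proof}

\begin{remark}\label{re:id}
If $n\e_n^{d+2}\to0$, Theorem \ref{th:cz} is false with $\Psi_n=\mathrm{Id}$. Indeed, let $u_n$ be the lift of a fixed nonconstant smooth $U\in W_p$. We would have $u_n=\Phi_n+\e^2w_n$ with $\Phi_n=S_nU_n$, where $\|U_n\|_{W^{2,p}}$ and $\|w_n\|_{p,n}$ are bounded. Then $\|\DG\Phi_n\|_{p,n}$ is bounded. Put $b=\e\DG\mathrm{Id}$. Taylor's formula and \eqref{M} give
\[
 \|\sqrt k\,b\cdot\nabla\Phi_n\|_{p,n}\le C\e\sqrt k\to0 .
\]
By \eqref{M} and compactness, $\|\nabla\Phi_n-\nabla U\|_{p,n}\to0$. However, by the central limit theorem, $\sqrt k\,b$ is asymptotically a nondegenerate Gaussian vector at a uniformly chosen vertex, given the position of that vertex. This is a contradiction.
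\end{remark}

\section{Discrete to continuum convergence}
We return to the domain $\Omega$. Limits are taken along those $n$ for which $G_n$ is connected, and uniform convergence refers to the maximum over $\Omega_n$.

\begin{lemma}\label{le:limit}
Suppose that $u_n\to u$ and $\DG u_n\to h$ uniformly, with $u,h\in C(\overline\Omega)$. Then $u\in W_q$ for all $1<q<\infty$, and $\Delta_\rho u=h$. Under {\rm(A5)}, $\Lip_n(u_n-u)\to0$.
\end{lemma}

\begin{proof}
By Theorem \ref{th:lip} the interpolants $Iu_n$ are uniformly Lipschitz on $\Omega$, and they converge to $u$. Let $\varphi\in C^\infty(\overline\Omega)$. Since $\hat\varphi=\varphi+O(\e)$,
\[
 \e^{d-2}\cE(\varphi,u_n)=-\frac1n\sum_i\hat\varphi(x_i)\DG u_n(x_i)\to-\int_\Omega h\varphi\rho\,dx .
\]
By \eqref{cons} and \eqref{avg}, the left side differs from $\frac{\sigma_\eta}2\int_\Omega\rho^2\nabla\varphi\cdot\nabla Iu_n\,dx$ by at most $C\e^d\sum_z(\zeta_z+\e)$, which tends to zero. So $u$ solves the Neumann problem weakly, and elliptic regularity gives $u\in W_q$.

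Now assume (A5). Given $\theta>0$, let $U=e^{t\Delta_\rho}u$, with $t$ so small that $|\Delta_\rho U-h|\le\theta$. Then $|\nabla(U-u)|\le C\theta$. Lemma \ref{le:lift} with $r=1/\e$ gives $U_n$ such that $\Lip_n(U_n-U)\to0$ and $\DG U_n\to\Delta_\rho U$ uniformly. Theorem \ref{th:lip} gives $\Lip_n(u_n-U_n)\le C\theta+o(1)$.
\end{proof}

Let $1<p<\infty$, $\lambda>0$ and $f\in C(\overline\Omega)$. Equation \eqref{P} is the optimality condition of a strictly convex coercive functional, so it has a unique solution $u_n$. The continuum problem is to minimize
\begin{equation}\label{CP}
 \frac1p\int_\Omega|\Delta_\rho u|^p\rho\,dx+\frac\lambda2\int_\Omega|u-f|^2\rho\,dx,\qquad u\in W_p\cap L^2(\Omega).
\end{equation}
In the next theorem, the constants may depend on $\lambda$ and $f$.

\begin{theorem}\label{th:bi}
Let $u$ be the minimizer of \eqref{CP}. Put $v=|\Delta_\rho u|^{p-2}\Delta_\rho u$ and $v_n=|\DG u_n|^{p-2}\DG u_n$. Under {\rm(A1)--(A4)},
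\[
 \Lip_n(u_n)+\Lip_n(v_n)\le C,
\]
and $u_n\to u$ and $v_n\to v$ uniformly. If {\rm(A5)} holds, then also
\[
 \Lip_n(u_n-u)+\Lip_n(v_n-v)\to0,
\]
and for every $1<q<\infty$ there is a bounded sequence $U_n\in W_q$ with
\[
 \|u_n-(S_nU_n)\circ\Psi_n\|_{q,n}\le C_q\e_n^2 .
\]
The last statement also holds for $v_n$.
\end{theorem}

\begin{proof}
1. With $p'=p/(p-1)$, equation \eqref{P} is the system
\begin{equation}\label{sys}
 \DG u_n=|v_n|^{p'-2}v_n,\qquad \DG v_n=\lambda(f-u_n).
\end{equation}
Following a classical device for fourth-order equations \cite{Dun}, we consider $w=\frac1{p'}|v_n|^{p'}+\frac\lambda2u_n^2$. Testing \eqref{P} with $u_n$ gives $\|w\|_{1,n}\le C$. Let $M=\max w$. By convexity and \eqref{sys},
\[
 \DG w\ge|v_n|^{p'-2}v_n\,\DG v_n+\lambda u_n\DG u_n=\lambda f|v_n|^{p'-2}v_n\ge-K,
\]
where $K=CM^{1/p}$.

Let $w'-\DG w'=w+K$. The maximum principle gives $w\le w'\le M+K$, and summation gives $\|w'\|_{1,n}\le C+K$. By Theorem \ref{th:lip}, $\Lip_n(w')\le C(M+K)$. Averaging over a ball of small fixed radius $\theta$, we get
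\[
 M\le C\theta(M+K)+C\theta^{-d}(1+K).
\]
Hence $M\le C(1+M^{1/p})$, and $M$ is bounded.

2. The right sides of \eqref{sys} are now bounded, so Theorem \ref{th:lip} gives the Lipschitz bounds. By the Arzel\`a--Ascoli theorem, every subsequence of $(u_n,v_n)$ has a further subsequence that converges uniformly. By Lemma \ref{le:limit}, the components of the limit belong to every $W_q$ and solve \eqref{sys} with $\Delta_\rho$ in place of $\DG$. Integration by parts shows that the first component is a critical point of the strictly convex functional \eqref{CP}. So the limit is $(u,v)$. The remaining claims follow from Lemma \ref{le:limit} and Theorem \ref{th:cz}.
\end{proof}

\begin{remark}
For $\eta=1_{[0,1]}$, Theorem \ref{th:bi} covers the hypergraph $p$-Laplacian equation of \cite{SB}. The argument also applies to eigenvectors of $\DG$ with bounded eigenvalues and $\|u_n\|_{2,n}=1$. Theorem \ref{th:lip} gives $\Lip_n(u_n)\le C\max|u_n|$, and averaging over small balls gives $\max|u_n|\le C$. Along subsequences they therefore converge to Neumann eigenfunctions of $\Delta_\rho$. The convergence is uniform on connected graphs, and it holds in the Lipschitz norm under (A5).
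\end{remark}

We finally consider Poisson learning. Let $y_1,\dots,y_N\in\Omega_n$, and let $a_1,\dots,a_N$ be real numbers with $\sum_ja_j=0$. The discrete and continuum problems are
\begin{equation}\label{PL}
 -\DG u_n=n\sum_ja_j1_{\{y_j\}},\qquad -\frac{\sigma_\eta}2\operatorname{div}(\rho^2\nabla u)=\sum_ja_j\delta_{y_j},
\end{equation}
the latter with the Neumann condition. Both solutions are unique up to additive constants.

\begin{theorem}\label{th:pl}
Assume {\rm(A1)--(A4)}. Almost surely, for all large $n$ for which $G_n$ is connected, and for all choices of $N$, $y_j$ and $a_j$, the additive constants in \eqref{PL} can be chosen so that
\[
 |u_n(x)-u(x)|\le C\Big(\e_n\ln\frac1{\e_n}+\frac1{n\e_n^d}\Big)\sum_j\frac{|a_j|}{|x-y_j|^{d-1}}
\]
for all $x\in\Omega_n$ with $\min_j|x-y_j|\ge C\e_n$.
\end{theorem}

\begin{proof}
1. We dilate space, multiply both solutions by $\e^{d-2}$, and take $r=1/\e$. The restriction of $u_n$ to $X$ satisfies $-Lu_n=\sum a_j\beta_j$, where $\beta_j$ is a probability density with respect to $\nu$, supported in $B(y_j,C)$. By Lemma \ref{le:geo}(iv), $\beta_j=\varphi_j-Lh_j$. Here $\varphi_j$ is a source at a lattice point $z_j$ nearest to $y_j$, and $h_j$ is supported in $B(y_j,C)$. Thus $v=u_n|_X-\sum a_jh_j$ solves $-Lv=\sum a_j\varphi_j$.

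Let $-\bar LU=\sum a_j\phi_{z_j}$, and normalize $\tilde v$, $U$ and $u$ to have $\bar\nu$-mean zero. Then
\begin{equation}\label{fix}
 v-R_rv=\sum_ja_jG_{\varphi_j},\qquad U-\bar R_rU=\sum_ja_jV_{z_j}.
\end{equation}

2. Put $\gamma(z)=\sum_j|a_j|\br{z-y_j}^{1-d}$ and
\[
 \|F\|_\gamma=\max_{z\in Z}\gamma(z)^{-1}\|F\|_{L^2(B(z,R/2)\cap D)} .
\]
The diameter of $D$ is at most $Cr$, so $\sum_y\br{z-y}^{1-d}\gamma(y)\le Cr\gamma(z)$. By Lemma \ref{le:cont}(i), $\|U\|_\gamma\le Cr$, and the operator $(1-\bar R_r)^{-1}=1-r^{-2}\bar L^{-1}$ is bounded in this norm on functions of mean zero. Theorem \ref{th:green}, \eqref{res2} and \eqref{fix} now give
\[
 \|\tilde v-U\|_\gamma\le C\|(1-\bar R_r)(\tilde v-U)\|_\gamma\le C\Lambda_r+C\frac{\Lambda_r}r\|\tilde v\|_\gamma .
\]
Since $\Lambda_r/r\to0$, we conclude that $\|\tilde v-U\|_\gamma\le C\Lambda_r$.

3. Let $x$ be a vertex whose distance from all $y_j$ exceeds a large constant. By Lemma \ref{le:geo}(iv), and by harmonic extension if $x$ lies in a hole, $u_n(x)$ is the mean of $v$ against a bounded probability density supported near $x$. Near $x$ we also have $|\nabla U|+|U-u|\le C\gamma(x)$, by Lemma \ref{le:cont}(i). Hence $|u_n(x)-u(x)|\le C\Lambda_r\gamma(x)$. Scaling back turns $\Lambda_r$ into $\e\Lambda_r=\frac1k+\e\ln\frac1\e$.
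\end{proof}

\end{document}
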